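\documentclass[11pt,reqno]{article}
\usepackage[a4paper,width=16cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\hE}{\widehat{\mathbb{E}}_s}
\newcommand{\hP}{\widehat{\mathbb{P}}_s}
\newcommand{\Ind}[1]{\mathrm{I}[#1]}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\lito}{\mathrm{o}}
\newcommand{\gE}{\gamma_{\mathrm{E}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf\large SECOND ORDER ASYMPTOTICS FOR THE DENSITY OF\\ COALESCING RANDOM WALK}
\author{Claude}
\date{Autonomous unpublished manuscript}
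\maketitle

\begin{abstract}
We consider coalescing simple random walks on the $d$-dimensional lattice, started with one particle at every site. The density of particles at time $t$ is also the probability that the voter model started from one site survives to time $t$. \citet{BG80} found its leading order behavior. We obtain the next term of the expansion for every $d\geq2$. In the plane the density is $(\log t+C+\lito(1))/(\pi t)$ for an explicit constant $C$. In dimensions three and four the corrections to the mean-field law have orders $t^{-3/2}$ and $t^{-2}\log^2t$, with explicit amplitudes that do not involve the escape probability of the walk. In higher dimensions we identify the coefficient of $t^{-2}\log t$. We also show that these expansions can be differentiated.
\end{abstract}

\noindent\textbf{Keywords:} Coalescing random walk; voter model; Kolmogorov's estimate; size-biasing; reaction--diffusion

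\section{Introduction}

Coalescing random walk is the standard model of the diffusion-limited reaction $A+A\to A$, and it describes the genealogy of the voter model. The result closest to ours is the theorem of \citet{BG80}, who built on \citet{Saw79} to find the leading order of the particle density on $\IZ^d$. It is the voter model analog of Kolmogorov's estimate for critical branching processes, and it has been revisited many times. \citet{Arr81} proved a Poisson limit for the rescaled particles. \citet{BK00} developed a robust method which gives a relative error $\bigo(t^{-\zeta})$, for some $\zeta>0$, when $d\geq6$, and extended the method to $d\geq3$ in \citet{BK02}. For $d=2$, \citet{LTZ18} obtained a relative error that is a fractional power of $1/\log t$. \citet{HLYZ22} carried the leading order over to transient unimodular transitive graphs. Corrections to the leading order have been predicted by renormalization group methods; see \citet{Pel86}, \citet{Lee94}, and \citet{WF12}, who argue that the rate equation in three dimensions has a universal term of order $\rho^{5/2}$, where $\rho$ is the density. As far as we know, the second term has not been determined rigorously in any dimension $d\geq2$.

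We now describe the model. At time zero, each site of $\IZ^d$, $d\geq2$, holds a particle. Each particle jumps at rate one to a uniformly chosen nearest neighbor, and particles on the same site merge at once. Let $\eta_t$ be the set of occupied sites at time $t$, and let $\rho(t)=\IP(0\in\eta_t)$. Let $T$ be the first meeting time of two independent walks of this kind started from neighboring sites, and put
\[
\alpha(t)=\IP(T>t),\qquad \gamma=\IP(T=\infty),\qquad \ell(t)=1+\int_0^t\alpha(s)\,ds.
\]
Then $\gamma$ is the escape probability of simple random walk, which is positive for $d\geq3$, and $\alpha(t)\sim\pi/\log t$ for $d=2$. \citet{BG80} showed that, as $t\to\infty$,
\begin{equation}\label{eq:BG}
\rho(t)\sim\frac1{\ell(t)}\sim
\begin{cases}
(\log t)/(\pi t), & d=2,\\
1/(\gamma t), & d\geq3.
\end{cases}
\end{equation}
Our first result gives the next term. We write $\gE$ for Euler's constant. The letter $c$ denotes positive constants that depend only on $d$ and may change at each appearance, and $f\asymp g$ means that $f\leq cg$ and $g\leq cf$.

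\begin{theorem}\label{t1}
As $t\to\infty$,
\[
\rho(t)=
\begin{cases}
\dfrac{\log t+4\log2+\gE-\frac52+\lito(1)}{\pi t}, & d=2,\\[3mm]
\dfrac1{\gamma t}-\Bigl(\dfrac{8\sqrt3}{\pi^{3/2}}+\lito(1)\Bigr)\dfrac1{t^{3/2}}, & d=3,\\[3mm]
\dfrac1{\gamma t}-\Bigl(\dfrac2{\pi^2}+\lito(1)\Bigr)\dfrac{\log^2t}{t^2}, & d=4,\\[3mm]
\dfrac1{\gamma t}-\bigl(\kappa_d+\lito(1)\bigr)\dfrac{\log t}{t^2}, & d\geq5,
\end{cases}
\]
where $\kappa_d$ is the finite constant defined at~\eqref{eq:kappa}.
\end{theorem}

Theorem~\ref{t1} follows by integration from a finer statement about the effective reaction rate $-\rho'/\rho^2$, which is constant under the law of mass action.

\begin{theorem}\label{t2}
As $t\to\infty$,
\[
-\frac{\rho'(t)}{\rho(t)^2}=
\begin{cases}
\alpha(t)+\bigl(\frac{3\pi}{2}+\lito(1)\bigr)(\log t)^{-2}, & d=2,\\[1mm]
\gamma+\bigl(4\sqrt3\,\gamma^2\pi^{-3/2}+\lito(1)\bigr)t^{-1/2}, & d=3,\\[1mm]
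\gamma+\bigl(4\gamma^2\pi^{-2}+\lito(1)\bigr)t^{-1}\log t, & d=4,\\[1mm]
\gamma+\bigl(\gamma^2\kappa_d+\lito(1)\bigr)t^{-1}, & d\geq5.
\end{cases}
\]
\end{theorem}

A few comments on these statements are in order. By duality, $\rho(t)$ is the survival probability of the voter model started from one site. It is also twice the density of annihilating random walks started from independent fair coin flips, since a site is occupied in that model when an odd number of initial particles flow to it. Thus both theorems apply to these models as well. For $d=3$, Theorem~\ref{t2} confirms the order $\rho^{5/2}$ of the predicted correction to the rate equation. For $d\geq5$, the constant $\kappa_d$ is given by an integral involving three independent walks. We have not determined its sign, and we do not show that it is non-zero. We also give no rates for the $\lito(1)$ terms.

The proofs begin with an exact formula,
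\begin{equation}\label{eq:rate}
-\frac{\rho'(t)}{\rho(t)^2}=\alpha(t)+\int_0^tq(s)\bigl(1-w(s,t)\bigr)\,ds,
\end{equation}
where $q=-\alpha'$. The weight $w(s,t)$ is an expectation for two size-biased voter clusters of age $s$, whose spines are conditioned to be adjacent at both ends. The integral in~\eqref{eq:rate} is already of second order, so it is enough to know $1-w$ to first order. For $d=2,3$, the main step is to show that $w(\sigma t,t)\to(1-\sigma)^2$. Informally, a particle alive at time $t$ has a geometric number of ancestors at time $(1-\sigma)t$, this number equals one with probability $1-\sigma$, and $w$ is a product of two such probabilities. The resulting integral has the form of the one-loop term in the field theory of \citet{Lee94}.

Our proof of this limit resembles the argument by which \citet{PRR20} refined the Yaglom limit for occupation counts of critical branching random walk. They represent the conditioned process by the spine construction of \citet{LPP95}, cut it at an intermediate generation, and replace the statistic by a sum of contributions from the particles alive at the cut. The interaction between different contributions and the variance of the sum are then bounded separately. We take similar steps with two spines and a large number of cuts; see Lemma~\ref{lem:middle}. Negative correlation takes the place of independence, as it does in \citet{BK00}. In their argument a single cut is made close to time $t$, and the resulting errors are larger than the term we seek. Here they enter only through $w$, where $\lito(1)$ accuracy suffices. The only result on the particle system that we use without proof is~\eqref{eq:BG}. For recent Kolmogorov and Yaglom type theorems for branching random walk itself, see \citet{CL25} and \citet{BCL26}.

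The paper is arranged as follows. Section~\ref{sec:main} contains the constructions, the derivation of~\eqref{eq:rate}, and the estimates on $w$ that prove Theorem~\ref{t2} for $d=2,3$. Section~\ref{sec:high} treats $d\geq4$, and Section~\ref{sec:t1} deduces Theorem~\ref{t1}. The random walk estimates used along the way are proved in Section~\ref{sec:rw}.

\section{Constructions, covariance bounds and proofs}\label{sec:main}

Write $x\sim y$ if $x$ and $y$ are neighbors; $e$ always denotes a neighbor of the origin. The difference of two independent walks is a simple random walk of rate two. Let $p^0_t(x,y)$ be its transition kernel when it is killed at the origin. Started from $x\neq0$, its hitting time of the origin has density
\[
q_t(x)=\frac1d\sum_{e}p^0_t(x,e).
\]
Thus $q(t)=q_t(e)$ and, by symmetry of the kernel, $\sum_xq_t(x)=2\alpha(t)$. We use the following consequences of~\eqref{eq:BG} and Lemma~\ref{lem:rw} without further comment. The function $\alpha$ is slowly varying, $\ell$ is regularly varying with index one, and for all $t\geq0$,
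\[
\frac1{\rho(t)}\asymp\ell(t)\asymp(1+t)\alpha(t),\qquad q(t)\asymp\alpha(t)^2(1+t)^{-d/2}.
\]

\smallskip\noindent{\bf Flow construction.}
For each ordered pair of neighbors $(x,y)$, place arrows from $x$ to $y$ at the times of an independent Poisson process of rate $1/(2d)$. Let $\Phi_{u,v}(x)$ be the position at time $v$ of the path that starts from $x$ at time $u$ and follows every arrow leaving its current site. Then $\eta_t=\Phi_{0,t}(\IZ^d)$. For a finite set $A$, the process $V_s^A=\Phi_{t-s,t}^{-1}(A)$, $0\leq s\leq t$, is the voter model started from $A$: each site copies each neighbor at rate $1/(2d)$. Disjoint sets give disjoint clusters. Define
\begin{align*}
f_t(A)&=\IP(\eta_t\cap A\neq\emptyset)=\IP(V_t^A\neq\emptyset),\\
D_t(v,A)&=f_t(A\cup\{v\})-f_t(A\setminus\{v\})=\IP\bigl(v\in\eta_t,\ \eta_t\cap(A\setminus\{v\})=\emptyset\bigr).
\end{align*}
For disjoint finite sets $A$ and $B$, let
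\[
g_t(A,B)=f_t(A)f_t(B)-\IP(\eta_t\cap A\neq\emptyset,\ \eta_t\cap B\neq\emptyset).
\]
We put $g_t(x)=g_t(\{0\},\{x\})$ for $x\neq0$, and $g_t(0)=0$.

The first lemma is an instance of the usual interpolation along the semigroup. Negative correlation for this model goes back to \citet{Arr81} and \citet{BK00}, and the upper bound in $(ii)$ is an analog of an inequality of \citet{New80}.

\begin{lemma}\label{lem:cov}
For disjoint finite sets $A,B$ and $t\geq0$, we have
\begin{align*}
(i)&\enskip g_t(A,B)=\frac1{2d}\int_0^t\IE\biggl[\sum_{\substack{y\in V_s^A,\,z\in V_s^B\\ y\sim z}}\ \sum_{v\in\{y,z\}}D_{t-s}(v,V_s^A)D_{t-s}(v,V_s^B)\biggr]ds;\\
(ii)&\enskip 0\leq g_t(A,B)\leq\sum_{a\in A,\,b\in B}g_t(a-b);\\
(iii)&\enskip \IP(A\subset\eta_t)\leq\rho(t)^{|A|}\quad\text{and}\quad\IP(A\cap\eta_t=\emptyset)\leq(1-\rho(t))^{|A|};\\
(iv)&\enskip \sup_xg_t(x)\leq\rho(t)^2\quad\text{and}\quad\sum_xg_t(x)\leq\rho(t);\\
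(v)&\enskip -\rho'(t)=\rho(t)^2-g_t(e)\leq c\rho(t)/(1+t).
\end{align*}
\end{lemma}

\begin{proof}
The function $f_t$ solves the backward equation of the voter model. The jump rate of $(V_s^A,V_s^B)$ is at most $2(|V_s^A|+|V_s^B|)$, which has constant mean, so Dynkin's formula applies to
\[
\IE\bigl[f_{t-s}(V_s^A)f_{t-s}(V_s^B)\bigr].
\]
The value at $s=0$ minus the value at $s=t$ is $g_t(A,B)$. By the backward equation, the derivative in $s$ is the expected sum, over all transitions, of the rate times the product of the two increments. Both clusters change only when a site $v$ of one copies a neighbor in the other, and then the product of the increments is $-D_{t-s}(v,V_s^A)D_{t-s}(v,V_s^B)$. This proves $(i)$.

For $(ii)$, note that $D_t(v,\cdot)$ is non-negative and decreasing. Each pair $(y,z)$ in $(i)$ lies in $V_s^{\{a\}}\times V_s^{\{b\}}$ for exactly one $(a,b)\in A\times B$, and replacing $V_s^A,V_s^B$ by these smaller clusters increases its contribution.

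The computation in $(i)$ also applies to $\prod_{a\in A}f_{t-s}(V_s^{\{a\}})$. A transition changes at most two factors, and if it changes two then they move in opposite directions. So the expectation decreases in $s$, which gives the first bound in $(iii)$. The second follows by induction from $g_t\geq0$.

The first bound in $(iv)$ is clear. For the second, use that $|\eta_t\cap\Lambda|$ has non-negative variance, divide by $|\Lambda|$, and let the cube $\Lambda$ increase to $\IZ^d$.

The identity in $(v)$ is the backward equation at $A=\{0\}$. If $0$ and $e$ are both occupied at time $t$, then two distinct particles at time $t/2$ flow to them. By $(iii)$, this has probability at most $\rho(t/2)^2\sum_xp^0_{t/2}(x,e)=\rho(t/2)^2\alpha(t/2)\leq c\rho(t)/(1+t)$.
\end{proof}

\smallskip\noindent{\bf Two-spine construction.}
Let $X$ and $Y$ be independent rate one walks, with $X_0=0$ and $Y_0$ a uniformly chosen neighbor of the origin. Let $\Psi$ be an independent copy of the flow. Fix $s>0$, and for $x\neq0$ let $E_s(x)$ be the event that $X$ and $Y$ do not meet during $[0,s]$ and $Y_s-X_s=x$. Then $2\IP(E_s(x))=q_s(x)$. For an interval $I=[u,v]\subset[0,s]$, define
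\[
W_I=\bigl\{x:\Psi_{u,k}(x)\in\{X_k,Y_k\}\text{ for some }k\in I\bigr\},\qquad W=W_{[0,s]}.
\]
When the spines $X$ and $Y$ do not meet, split $W$ into the set $A$ of sites whose path hits $X$ first and the set $B$ of sites whose path hits $Y$ first. Note that $0\in A$.

Delete the arrows of $\Psi$ that leave the current position of a spine, and insert the jumps of the spines as arrows. Until the spines meet, this gives a Poisson system of arrows in which $X$ and $Y$ are the paths from their starting points. On $E_s(x)$, the sets $A$ and $B$ are the preimages of $X_s$ and $Y_s$ under the new flow. Now apply Lemma~\ref{lem:cov}$(i)$ to $\{0\}$ and $\{x\}$. The two choices of $v$ contribute equally, by the reflection that exchanges $0$ and $x$. Keeping $v=y$, translating by $-y$ and summing over $y$, we find
\begin{equation}\label{eq:J}
g_t(x)=\int_0^tJ_t(s,x)\,ds,\qquad J_t(s,x)=2\,\IE\bigl[\Ind{E_s(x)}D_{t-s}(0,A)D_{t-s}(0,B)\bigr].
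\end{equation}
Let $\hP$ be the law of the construction conditioned on $\bigcup_eE_s(e)$, an event of probability $d\,q(s)$, and define
\[
w(s,t)=\rho(t)^{-2}\,\hE\bigl[D_{t-s}(0,A)D_{t-s}(0,B)\bigr].
\]
By lattice symmetry, $J_t(s,e)=\rho(t)^2q(s)w(s,t)$. Formula~\eqref{eq:rate} now follows from Lemma~\ref{lem:cov}$(v)$ and $\int_0^tq=1-\alpha(t)$.

To estimate $w$, we need moment information on the sets $W_I$. Put
\[
H_I(x)=\IP(x\in W_I\,|\,X,Y),\qquad R_I=\sum_xH_I(x),\qquad S_I=\sum_xH_I(x)^2,
\]
and omit the subscript when $I=[0,s]$. The next lemma is proved in Section~\ref{sec:rw}.

\begin{lemma}\label{lem:spine}
For the two-spine construction, the following hold.
\begin{enumerate}
\item[$(i)$] For every interval $I\subset[0,s]$, $\hE|W_I|^2\leq c\,\ell(|I|)^2+c(1+s)/\alpha(s)$. In particular, $\hE|W|^2\leq c\,\ell(s)^2$.
\item[$(ii)$] If $0\leq a<b\leq1$ are fixed and $I=[as,bs]$, then as $s\to\infty$,
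\[
\hE S_I=\lito(\ell(s))\qquad\text{and}\qquad\hE\bigl|R_I-4(b-a)\ell(s)\bigr|=\lito(\ell(s)).
\]
\end{enumerate}
\end{lemma}

We treat small, intermediate and large values of $s/t$ in turn.

\begin{lemma}\label{lem:short}
If $s\leq t/2$, then $|1-w(s,t)|\leq c\rho(t)\ell(s)$.
\end{lemma}

\begin{proof}
Put $r=t-s$. A union bound and Lemma~\ref{lem:cov}$(iii)$ give
\begin{equation}\label{eq:sandwich}
\rho(r)^2\bigl(1-\rho(r)|W|\bigr)\leq D_r(0,A)D_r(0,B)\leq\rho(r)^2.
\end{equation}
By Lemma~\ref{lem:spine}$(i)$, $\rho(r)\hE|W|\leq c\rho(t)\ell(s)$. By Lemma~\ref{lem:cov}$(v)$,
\[
0\leq\frac{\rho(r)^2}{\rho(t)^2}-1\leq\frac{cs}{1+t}\leq c\rho(t)s\alpha(t)\leq c\rho(t)\ell(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:middle}
For each $\sigma\in(0,1)$, $w(\sigma t,t)\to(1-\sigma)^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $s=\sigma t$ and $r=t-s$. Since $\rho(r)/\rho(t)\to1/(1-\sigma)$, we must show that
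\begin{equation}\label{eq:goal}
\rho(r)^{-2}\,\hE\bigl[D_r(0,A)D_r(0,B)\bigr]\to(1-\sigma)^4.
\end{equation}
We first replace the product by a single vacancy probability. Write $U=1-f_r$ and $A'=A\setminus\{0\}$. From the definition of $g_r$,
\begin{gather*}
D_r(0,A)=\rho(r)U(A')+g_r(\{0\},A'),\qquad D_r(0,B)=\rho(r)U(B)+g_r(\{0\},B),\\
U(A')U(B)=U(A'\cup B)+g_r(A',B).
\end{gather*}
Also $0\leq U(A'\cup B)-U(W)\leq\rho(r)$. Since $U$ and $D_r/\rho(r)$ take values in $[0,1]$, Lemma~\ref{lem:cov}$(ii)$ yields
\begin{equation}\label{eq:poisson}
\biggl|\frac{D_r(0,A)D_r(0,B)}{\rho(r)^2}-U(W)\biggr|\leq\rho(r)+\frac1{\rho(r)}\sum_{a\in W}g_r(a)+\sum_{a\in A,\,b\in B}g_r(a-b).
\end{equation}
Condition on $X$ and $Y$, and kill each path of $\Psi$ when it first hits a spine. The killed paths from $a\neq b$ move independently until they meet, and they do not meet if $a\in A$ and $b\in B$. Hence $\IP(a\in A,\,b\in B\,|\,X,Y)\leq H(a)H(b)$. By Lemma~\ref{lem:cov}$(iv)$, $\sum_xg_r(x)\leq\rho(r)$ and $\sum_xg_r(x)^2\leq\rho(r)^3$. The Cauchy--Schwarz inequality then bounds the conditional expectation of the right hand side of~\eqref{eq:poisson} by
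\[
\rho(r)+\sqrt{\rho(r)S}+\rho(r)S.
\]
This tends to zero in mean by Lemma~\ref{lem:spine}$(ii)$. So it is enough to show that $\hE U(W)\to(1-\sigma)^4$.

Take a copy of $\eta$, independent of the spines, that is driven by $\Psi$ from time $r$ onwards. Fix a large integer $k$, and for $i=1,\ldots,k$ define
\[
I_i=\Bigl[\frac{(i-1)s}k,\frac{is}k\Bigr],\qquad r_i=r+\frac{(i-1)s}k,\qquad n_i=|\eta_{r_i}\cap W_{I_i}|.
\]
Thus $n_i$ counts the particles alive at the cut $r_i$ that hit a spine before the next cut. Let
\[
\Pi_0=1,\qquad\Pi_i=\IP(n_1=\cdots=n_i=0\,|\,X,Y),
\]
so that $\Pi_k=\IE[U(W)\,|\,X,Y]$. In this paragraph all moments are conditional on the spines. The interaction between the particles counted by $n_i$ is controlled by
\[
0\leq n_i-\Ind{n_i>0}\leq n_i(n_i-1),\qquad\IE[n_i(n_i-1)]\leq\rho(r_i)^2\,\IE|W_{I_i}|^2,
\]
where we used Lemma~\ref{lem:cov}$(iii)$ and the independence of $\eta_{r_i}$ and $W_{I_i}$. Given the evolution up to time $r_i$, which determines $n_1,\ldots,n_{i-1}$, the mean of $n_i$ is $\sum_{x\in\eta_{r_i}}H_{I_i}(x)$. This sum has mean $\rho(r_i)R_{I_i}$ and, by negative correlation, variance at most $\rho(r_i)S_{I_i}$. Therefore
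\begin{equation}\label{eq:slice}
\bigl|\Pi_i-\bigl(1-\rho(r_i)R_{I_i}\bigr)\Pi_{i-1}\bigr|\leq\sqrt{\rho(r_i)S_{I_i}}+\rho(r_i)^2\,\IE|W_{I_i}|^2.
\end{equation}

Now average over the spines under $\hP$ and let $t\to\infty$. By Lemma~\ref{lem:spine}, the mean of the right hand side of~\eqref{eq:slice} has limit superior at most $c(1-\sigma)^{-2}k^{-2}$. By the same lemma and~\eqref{eq:BG}, $\rho(r_i)R_{I_i}$ converges in mean to
\[
\beta_i=\frac{4\sigma/k}{1-\sigma+(i-1)\sigma/k},
\]
which lies in $[0,1]$ if $k$ is large. Iterating~\eqref{eq:slice} gives
\[
\limsup_{t\to\infty}\Bigl|\hE U(W)-\prod_{i=1}^k(1-\beta_i)\Bigr|\leq\frac{c}{(1-\sigma)^2k}.
\]
As $k\to\infty$, the product tends to $\exp(-4\int_{1-\sigma}^1du/u)=(1-\sigma)^4$, and~\eqref{eq:goal} follows.
\end{proof}

When $s$ is close to $t$, the upper bound in~\eqref{eq:sandwich} is far too large. Instead we use that a particle rarely has only one ancestor at an early time.

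\begin{lemma}\label{lem:old}
Let $t\geq1$, $0<\delta\leq1/4$ and $x\neq0$. If $d\geq3$, or if $x$ is a neighbor of the origin, then
\[
\int_{(1-\delta)t}^tJ_t(s,x)\,ds\leq c\,\delta\rho(t)^2\,t\,q(t).
\]
\end{lemma}

\begin{proof}
Fix $t_0>0$ with $t_1:=2t_0\leq t/4$. We will show that
\begin{equation}\label{eq:block}
\int_{t_0}^{t_1}J_t(t-r,x)\,dr\leq c\,t_0\,\rho(t)\alpha(t)t^{-1-d/2}.
\end{equation}
Summing over $t_0=2^{-j}\delta t$, $j\geq1$, then proves the lemma, because $\rho(t)\alpha(t)t^{-d/2}\asymp\rho(t)^2tq(t)$.

Let $r\in[t_0,t_1]$. Let $F_r(y)$ be the event that $y\in\eta_r$ and that no other particle of $\eta_r$ merges with this one by time $t/2$. Let $\theta_r(y)$ be the fraction of the neighbors $z$ of $y$ for which $\Phi_{r,t_1}(z)\neq\Phi_{r,t_1}(y)$. In~\eqref{eq:J}, bound $D_r(0,B)$ by $\rho(t_0)$, and realize the spines as paths of $\Phi$ started at time $r$. Then $D_r(0,A)$ is the conditional probability that $0\in\eta_r$ and that no other particle merges with this one by time $t$. By Lemma~\ref{lem:rw} and the assumption on $x$, $\sup_zp^0_{t/2}(z,x)\leq c\alpha(t)t^{-d/2}$. The Markov property at time $t/2$ and translation invariance give
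\begin{equation}\label{eq:old1}
\begin{split}
J_t(t-r,x)&\leq c\rho(t_0)\alpha(t)t^{-d/2}\,\IE\bigl[\Ind{F_r(0)}\theta_r(0)\bigr]\\
&=c\rho(t_0)\alpha(t)t^{-d/2}\,\IE\Bigl[\sum_y\Ind{F_r(y),\ \Phi_{r,t/2}(y)=0}\,\theta_r(y)\Bigr].
\end{split}
\end{equation}
Define
\[
C=\Phi_{t_1,t/2}^{-1}(0),\qquad N=|C|,\qquad G=\eta_{t_0}\cap\Phi_{t_0,t_1}^{-1}(C),\qquad K(v)=\int_{t_0}^{t_1}\theta_r(\Phi_{t_0,r}(v))\,dr.
\]
At most one $y$ contributes to the sum in~\eqref{eq:old1}. If one does, then $|\eta_{t_1}\cap C|=1$, the set $G$ is not empty, and $y=\Phi_{t_0,r}(v)$ for every $v\in G$. So the integral of that sum over $r\in[t_0,t_1]$ is at most
\begin{equation}\label{eq:old2}
\Ind{|\eta_{t_1}\cap C|=1}\Bigl(\sum_{v\in G}K(v)^2\Bigr)^{1/2}.
\end{equation}

The arrows in the time intervals $[0,t_0]$, $[t_0,t_1]$ and $[t_1,t/2]$ are independent, so
\[
\IE\Bigl[\sum_{v\in G}K(v)^2\,\Big|\,C\Bigr]=\rho(t_0)N\,\IE[K(0)^2].
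\]
For $r<r'$, a path started at time $r$ that has not merged with the path of $0$ by time $t_1$ has not done so by time $r'$. The Markov property at time $r'$ therefore gives
\[
\IE[K(0)^2]\leq2\iint_{t_0<r<r'<t_1}\alpha(r'-r)\alpha(t_1-r')\,dr\,dr'\leq c\bigl(t_0\alpha(t_0)\bigr)^2.
\]
Next, keep each site of $C$ independently with probability $1/2$. If $C$ holds exactly one particle, then the retained set is vacant with probability $1/2$. Lemma~\ref{lem:cov}$(iii)$ thus implies
\[
\IP(|\eta_{t_1}\cap C|=1\,|\,C)\leq2\bigl(1-\rho(t_1)/2\bigr)^N.
\]
Applying the Cauchy--Schwarz inequality given $C$, and using $\rho(t_0)\leq c\rho(t_1)$, we see that~\eqref{eq:old2} has mean at most
\begin{equation}\label{eq:old3}
c\,t_0\alpha(t_0)\,\IE\bigl[\exp(-\rho(t_1)N/8)\Ind{N>0}\bigr].
\end{equation}

It remains to bound the lower tail of $N$, which is the size of a voter cluster of age $m=t/2-t_1\geq t/4$. For an integer $j\geq1$, there is $h\leq cj^2(1+t_0)$ with $\rho(h)\leq\rho(t_1)/(2j)$. By a union bound, a cluster with at most $j/\rho(t_1)$ sites dies within a further time $h$ with probability at least $1/2$. Hence, by Lemma~\ref{lem:cov}$(v)$,
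\[
\IP\bigl(0<N\leq j/\rho(t_1)\bigr)\leq2\bigl(\rho(m)-\rho(m+h)\bigr)\leq cj^2(1+t_0)\rho(t)/t.
\]
Multiplying by $\exp(-(j-1)/8)$ and summing over $j$ shows that~\eqref{eq:old3} is at most $ct_0\ell(t_0)\rho(t)/t$. Insert this into~\eqref{eq:old1} and use $\rho(t_0)\ell(t_0)\leq c$ to obtain~\eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2} for $d=2,3$]
Fix $\delta\in(0,1/4]$, and split the integral in~\eqref{eq:rate} at $\delta t$ and $(1-\delta)t$. The function $q\ell$ is regularly varying with index $1-d/2>-1$. By Lemma~\ref{lem:short} and Karamata's theorem,
\[
\int_0^{\delta t}q(s)|1-w(s,t)|\,ds\leq c\rho(t)\int_0^{\delta t}q(s)\ell(s)\,ds\leq\bigl(c\delta^{2-d/2}+\lito(1)\bigr)tq(t).
\]
By Lemma~\ref{lem:old}, $\int_{(1-\delta)t}^tq(s)(1+w(s,t))\,ds\leq c\delta tq(t)$. On the middle interval, $w$ is bounded by~\eqref{eq:sandwich}, and $q(\sigma t)/q(t)\to\sigma^{-d/2}$ uniformly. Use Lemma~\ref{lem:middle} and dominated convergence there, and then let $\delta\to0$, to get
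\[
\frac1{tq(t)}\int_0^tq(s)\bigl(1-w(s,t)\bigr)\,ds\longrightarrow\int_0^1\sigma^{-d/2}(2\sigma-\sigma^2)\,d\sigma=
\begin{cases}
3/2, & d=2,\\
10/3, & d=3.
\end{cases}
\]
If $d=2$, then $tq(t)\sim\pi/\log^2t$ by Lemma~\ref{lem:rw}, and we are done. If $d=3$, then $\alpha(t)-\gamma\sim2tq(t)$, so the total correction to $\gamma$ is asymptotic to
\[
\frac{16}3\,tq(t)\sim\frac{32}3\gamma^2\Bigl(\frac3{4\pi}\Bigr)^{3/2}t^{-1/2}=4\sqrt3\,\gamma^2\pi^{-3/2}t^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Dimensions four and higher}\label{sec:high}

For $d\geq4$, the integral in~\eqref{eq:rate} is dominated by $s\ll t$, so we need the first order expansion of $w$ in that range. Let $\phi(x)$ be the probability that independent walks from $0$ and $x$ never meet, with $\phi(0)=0$. Define
\begin{equation}\label{eq:kappa}
b(s)=\hE\Bigl[\sum_x\phi(x)H(x)\Bigr]-2\gamma s,\qquad\kappa_d=\frac1{\gamma^3}\int_0^\infty q(s)b(s)\,ds\quad(d\geq5).
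\end{equation}
Lemma~\ref{lem:spine}$(i)$ gives $|b(s)|\leq c(1+s)$, so the integral converges absolutely when $d\geq5$.

\begin{lemma}\label{lem:high}
Let $d\geq4$. There is a function $\eps(t)\to0$ such that, for $t\geq1$ and $s\leq t/2$,
\[
\bigl|1-w(s,t)-\rho(t)b(s)\bigr|\leq\eps(t)\frac{1+s}t+c\,\frac{(1+s)^2}{t^2}.
\]
Moreover, $b(s)\sim2\gamma s$ as $s\to\infty$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:pair}
\sup_x\biggl|\frac{\IP(\{0,x\}\subset\eta_t)}{\rho(t)^2}\,\Ind{x\neq0}-\phi(x)\biggr|\to0.
\end{equation}
For $x\neq0$, compare $g_t(x)/\rho(t)^2$, as given by~\eqref{eq:J}, with $1-\phi(x)=\int_0^\infty q_s(x)\,ds$. By Lemma~\ref{lem:old}, the range $s\geq3t/4$ contributes $\lito(1)$, uniformly in $x$. For $s\leq3t/4$, we have $J_t(s,x)/\rho(t)^2\leq cq_s(x)\leq c(1+s)^{-d/2}$, which is integrable. For fixed $s$, \eqref{eq:sandwich} gives
\[
\sup_x\biggl|\frac{J_t(s,x)}{\rho(t-s)^2}-q_s(x)\biggr|\leq2\rho(t-s)\,\IE|W|\to0,
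\]
since the unconditioned mean $\IE|W|$ is finite. Dominated convergence proves~\eqref{eq:pair}.

In the rest of the proof, $\lito(\cdot)$ refers to $t\to\infty$, uniformly in $s\leq t/2$. Put $r=t-s$. Taking $x=e$ in~\eqref{eq:pair} shows that $(1/\rho)'\to\gamma$. Therefore $\rho(t)/\rho(r)=1-(\gamma+\lito(1))s\rho(t)$, and
\begin{equation}\label{eq:ratio}
\frac{\rho(r)^2}{\rho(t)^2}=1+2\gamma s\rho(t)+\lito(s/t)+\bigo(s^2/t^2).
\end{equation}
By Bonferroni's inequalities, Lemma~\ref{lem:cov}$(iii)$ for three sites, and~\eqref{eq:pair},
\[
\frac{D_r(0,A)}{\rho(r)}=1-\rho(r)\sum_{a\in A}\bigl(\phi(a)+\lito(1)\bigr)+\bigo\bigl(\rho(r)^2|A|^2\bigr),
\]
and the same holds for $B$. The two left hand sides lie in $[0,1]$ and within $\rho(r)|W|$ of one. Multiplying them and using Lemma~\ref{lem:spine}$(i)$, we get
\[
\frac{\hE[D_r(0,A)D_r(0,B)]}{\rho(r)^2}=1-\rho(t)\bigl(b(s)+2\gamma s\bigr)+\lito\Bigl(\frac{1+s}t\Bigr)+\bigo\Bigl(\frac{(1+s)^2}{t^2}\Bigr).
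\]
Together with~\eqref{eq:ratio}, this proves the first assertion.

For the second, Lemma~\ref{lem:spine}$(ii)$ gives $\hE R\sim4\gamma s$. Since $H\leq1$ and $\phi(x)\to1$ as $|x|\to\infty$, we also have $\hE\sum_x(1-\phi(x))H(x)=\lito(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2} for $d\geq4$]
We have $\alpha(t)-\gamma=\bigo(t^{1-d/2})$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:old}, the range $s\geq t/2$ contributes $\bigo(t^{1-d/2})$ to~\eqref{eq:rate}. Lemma~\ref{lem:high} then yields
\[
-\frac{\rho'(t)}{\rho(t)^2}=\gamma+\rho(t)\int_0^{t/2}q(s)b(s)\,ds+
\begin{cases}
\lito(t^{-1}\log t), & d=4,\\
\lito(t^{-1}), & d\geq5.
\end{cases}
\]
If $d\geq5$, the integral converges to $\gamma^3\kappa_d$. If $d=4$, then $q(s)b(s)\sim4\gamma^3/(\pi^2s)$, so the integral is asymptotic to $4\gamma^3\pi^{-2}\log t$. The result follows from $\rho(t)\sim1/(\gamma t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}\label{sec:t1}

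\begin{proof}[Proof of Theorem~\ref{t1}]
The quantity in Theorem~\ref{t2} is the derivative of $1/\rho$. For $d\geq3$, integration gives
\[
\frac1{\rho(t)}=\gamma t+\gamma^2\times
\begin{cases}
\bigl(8\sqrt3\,\pi^{-3/2}+\lito(1)\bigr)\sqrt t, & d=3,\\
\bigl(2\pi^{-2}+\lito(1)\bigr)\log^2t, & d=4,\\
\bigl(\kappa_d+\lito(1)\bigr)\log t, & d\geq5,
\end{cases}
\]
and we take reciprocals. For $d=2$, put $L=\log(16t)+\gE$. By Lemma~\ref{lem:rw}, $\alpha(t)=\pi/L+\lito(L^{-2})$, so $\int_0^t\alpha=\pi t/L+(\pi+\lito(1))t/L^2$. Hence
\[
\frac1{\rho(t)}=\frac{\pi t}L\Bigl(1+\frac{5/2+\lito(1)}L\Bigr),
\]
which is the same as $\rho(t)=(L-5/2+\lito(1))/(\pi t)$.
\end{proof}

\section{Random walk estimates}\label{sec:rw}

This section collects what we need about the meeting time of two walks, and proves Lemma~\ref{lem:spine}. Nothing here uses the results of Section~\ref{sec:main}. We rely on two classical facts about discrete time simple random walk. First, its return time $\tau$ to the origin satisfies
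\begin{equation}\label{eq:return}
\IP(\tau=2n)\sim\frac{\pi}{n\log^2n}\quad(d=2),\qquad\IP(\tau=2n)\sim2\gamma^2\Bigl(\frac d{4\pi n}\Bigr)^{d/2}\quad(d\geq3);
\end{equation}
see \citet{JP72} and \citet{DK11}, applied to the walk at even times. Second, for $d\geq2$, the size of its range divided by its mean tends to one in probability \citep{DE51}.

\begin{lemma}\label{lem:rw}
As $t\to\infty$,
\[
q(t)\sim2\alpha(t)^2\Bigl(\frac d{4\pi t}\Bigr)^{d/2},\qquad\text{and, if $d=2$,}\qquad\alpha(t)=\frac{\pi}{\log(16t)+\gE+\lito(1)}.
\]
For all $t\geq0$ and $x,y\neq0$, we have $p^0_t(x,y)\leq c(1+t)^{-d/2}$ and $p^0_t(x,e)\leq c\alpha(t)(1+t)^{-d/2}$.
\end{lemma}

\begin{proof}
The time $T$ is a sum of $\tau-1$ independent exponential variables of rate two. Hence
\[
q(t)=2\sum_{k\geq0}\IP(\tau=k+2)\,\IP(P_t=k),
\]
where $P_t$ is Poisson with mean $2t$. Asymptotically half of its mass is on even integers, so the first assertion follows from~\eqref{eq:return}. The function $q$ is also positive and continuous on $[0,\infty)$, which gives the two-sided bound on $q$ stated in Section~\ref{sec:main}.

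The bound on $p^0_t(x,y)$ follows from the local limit theorem. Splitting at time $t/2$ and using $\sum_zp^0_{t/2}(z,e)=\alpha(t/2)$ gives the bound on $p^0_t(x,e)$.

Now let $d=2$, and let $G(\lambda)$ be the Laplace transform of the probability that the rate two walk is at its starting point. In terms of the complete elliptic integral $\mathbf K$,
\[
G(\lambda)=\frac1{2+\lambda}\cdot\frac2\pi\,\mathbf K\Bigl(\frac2{2+\lambda}\Bigr)=\frac1{2\pi}\log\frac{16}\lambda+\lito(1),\qquad\lambda\to0.
\]
Let $\xi$ be a standard exponential variable. The renewal equation reads $1/G(\lambda)=\lambda+2\,\IE\alpha(\xi/\lambda)$, so $\IE\alpha(t\xi)=\pi/(\log(16t)+\lito(1))$. On the other hand, the asymptotics of $q$ show that for fixed $u>0$,
\[
\bigl(\alpha(tu)-\alpha(t)\bigr)\log^2t\to-\pi\log u.
\]
For large $t$ and $u\geq t^{-1/2}$, the left hand side is at most $c|\log u|$ in absolute value, and $\IP(\xi<t^{-1/2})\leq t^{-1/2}$. Since $\IE\log\xi=-\gE$, dominated convergence gives $\IE\alpha(t\xi)=\alpha(t)+(\pi\gE+\lito(1))/\log^2t$. Comparing the two expressions for $\IE\alpha(t\xi)$ completes the proof.
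\end{proof}

The next lemma removes the conditioning on the spines. The law of $(X,Y)$ under $\hP$ is invariant under time reversal, up to a translation, so we only state it for the first half of the time interval.

\begin{lemma}\label{lem:dom}
Let $0\leq u\leq v\leq s/2$. Let $F\geq0$ be a function of $(X_k,Y_k)_{u\leq k\leq v}$ that is unchanged when both paths are translated by the same vector. Then
\[
\hE F\leq c\,\frac{\alpha(u)}{\alpha(s)}\,\sup_x\IE[F\,|\,Y_u-X_u=x].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rw}, the conditional probability of $\bigcup_eE_s(e)$ given the paths up to time $v$ is at most $c\alpha(s)(1+s)^{-d/2}$. It is zero if the spines have met by time $u$, and they avoid this with probability $\alpha(u)$. Apply the Markov property at time $u$, and divide by $d\,q(s)\asymp\alpha(s)^2(1+s)^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
Let $Z$ be a third independent walk. Then
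\begin{equation}\label{eq:range}
R_I=\IE\bigl[\,|\{X_k-Z_k:k\in I\}\cup\{Y_k-Z_k:k\in I\}|\ \big|\ X,Y\bigr].
\end{equation}
So $R_I$ is increasing and subadditive in $I$, and it is invariant under time reversal. Let $\mathcal R_t$ be the number of sites visited by a rate two walk in time $t$. By time reversal, a jump at time $k$ lands on a new site with probability $\alpha(k)$, so $\IE\mathcal R_t=2\ell(t)-1$. Ordering pairs of sites by their first visits gives $\IE\mathcal R_t^2\leq2(\IE\mathcal R_t)^2$. Thus, without conditioning, $\IE R_I^2\leq c\,\ell(|I|)^2$, whatever the distance between the spines at the start of $I$.

For $(i)$, put $s_0=\min(\sqrt s,s/2)$, so that $\alpha(s_0)\leq c\alpha(s)$. Cut $I$ at the points $s_0$, $s/2$ and $s-s_0$. By Lemma~\ref{lem:dom} and time reversal, the second moment of $R$ under $\hP$ is at most $c\,\ell(|I|)^2$ on each inner piece, and at most $c\,\ell(s_0)^2/\alpha(s)$ on each outer piece. Hence
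\begin{equation}\label{eq:R2}
\hE R_I^2\leq c\,\ell(|I|)^2+c(1+s)/\alpha(s).
\end{equation}
Note that $(1+s)/\alpha(s)=\lito(\ell(s)^2)$. To pass to $|W_I|$, condition on the spines, and construct the paths from $x\neq x'$ from two independent walks, with both paths following the first walk after they meet. If $x,x'\in W_I$, then either both independent walks hit a spine, or they meet and the first walk hits a spine afterwards. Summed over $x\neq x'$, the density of meeting at a given site after time $k$ is $\sum_yq_k(y)=2\alpha(k)$. Summed over that site, the probability of a later hit is at most $R_I$. Therefore
\[
\IE\bigl[|W_I|^2\,\big|\,X,Y\bigr]\leq R_I+R_I^2+2\ell(|I|)R_I,
\]
and $(i)$ follows from~\eqref{eq:R2}.

For $(ii)$, fix $\eps\in(0,b-a)$, and let $I'$ be the initial part of $I$ of length $\eps s$. The probability that the path from $x$ hits a spine during $I\setminus I'$ is at most $c(\eps s)^{-d/2}R_I$, by the local limit theorem. The sum of these probabilities over $x$ is at most $R_I$. Since $H_{I'}\leq1$,
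\begin{equation}\label{eq:S}
S_I\leq2R_{I'}+c(\eps s)^{-d/2}R_I^2.
\end{equation}
For every $d\geq2$, $s^{-d/2}\ell(s)\to0$. So~\eqref{eq:R2} gives $\limsup_{s\to\infty}\hE S_I/\ell(s)\leq c\eps$, and the first assertion follows.

For the second assertion, suppose first that $b\leq1/2$. Removing $[0,s_0]$ from $I$ changes $R_I$ by $\lito(\ell(s))$ in mean, by~\eqref{eq:R2}. By Lemma~\ref{lem:dom}, it is then enough to prove the assertion for the shortened interval without conditioning, uniformly in the distance $x$ between the spines at its start. By the law of large numbers for the range, each of the two sets in~\eqref{eq:range}, divided by $\ell(s)$, has size tending to $2(b-a)$ in mean. To bound their intersection, condition on $Z$, and let $h(y)$ be the probability that a walk started from $y$ at the start of the interval hits $Z$ during the interval. The spines are independent, so the expected size of the intersection is
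\[
\IE\sum_yh(y)h(y+x)\leq\IE\sum_yh(y)^2.
\]
This is $\lito(\ell(s))$, by the argument for~\eqref{eq:S} applied to the single path $Z$. Jensen's inequality now gives the assertion when $b\leq1/2$, and time reversal gives it when $a\geq1/2$.

Finally, if $a<1/2<b$, split $I$ at $s/2$ into $I_1$ and $I_2$. Let $\bar H(y)$ be the probability, given the spines, that a walk run backwards from $y$ at time $s/2$ hits a spine during $I_1$. Then $\bar H\leq1$ and $\sum_y\bar H(y)=R_{I_1}$. By~\eqref{eq:range} and the independence of the two halves of $Z$,
\[
0\leq R_{I_1}+R_{I_2}-R_I=\sum_y\bar H(y)H_{I_2}(y)\leq\sqrt{R_{I_1}S_{I_2}}.
\]
The right hand side has mean $\lito(\ell(s))$ under $\hP$, which completes the proof.
\end{proof}

\end{document}
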